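\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Med}{Med}

\begin{document}

\title[The largest minor of a random matrix]{Sharp asymptotics of the largest minor of random matrices with independent entries and of Haar frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $m\times n$ matrix with i.i.d.\ centered entries of variance one. Each squared $n\times n$ minor of $G$ has mean $n!$, and we determine by how much the largest one exceeds this value. Put $H=\log\binom mn$. If $m/n$ stays above a constant larger than $1$ and $\log m=o(n)$, the largest squared minor is, with high probability,
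\[
n!\,\exp\Big((1+o(1))\sqrt{(2/\beta)\,H\log(n^2/H)}\Big),
\]
with $\beta=1$ for real and $\beta=2$ for complex entries. This holds for Gaussian entries and for all bounded entries, in particular for random signs. We also count the minors above each intermediate level, and find the entropy and the freezing transition of the random energy model. For Gaussian matrices and for Haar frames we obtain the asymptotics with no restriction on the growth of $m$. The proof writes a determinant as a product of distances and thins out an exponentially large family of subspaces, one distance at a time.
\end{abstract}

\maketitle

\section{Introduction}

The choice, among $m$ vectors of $\R^n$, of the $n$ vectors spanning the largest parallelotope is a basic operation in several fields. It gives saturated $D$-optimal designs in statistics, skeleton approximations in numerical analysis \cite{GTZ}, and the volume estimate of Dvoretzky and Rogers \cite{DR} in convex geometry. The optimum is hard to compute, and even to approximate (see \cite{Nik} and its references). This paper determines its size when the vectors are random.

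Let $G$ be an $m\times n$ matrix with i.i.d.\ centered entries of variance one. For a set $S$ of $n$ rows let $G_S$ be the corresponding square submatrix. Since $\E|\det G_S|^2=n!$, the natural quantities are
\[
X_S=\log\frac{|\det G_S|^2}{n!},\qquad M_{m,n}=\max_{|S|=n}X_S,\qquad H=\log\binom mn .
\]

A single variable $X_S$ is well understood. In the Gaussian case it is a sum of independent terms \cite{Bar,Goo}, and its large deviations are computed in \cite{Rou}. Tao and Vu \cite{TV} found the size of the determinant of a sign matrix. Under moment conditions, $X_S$ has a Gaussian limit law on the scale $\sqrt{\log n}$ \cite{NV,BPZ}.

Much less is known about the maximum. Pe\l czy\'nski and Szarek \cite{PS} showed by a probabilistic construction that the Dvoretzky--Rogers bound is sharp on the exponential scale. Zhang \cite{Zha} uses the moments of Haar minors to treat the corresponding minimax problem when $m$ is proportional to $n$. Moments and a union bound give upper estimates, and show that for $m=O(n)$ the largest squared minor is within a factor $e^{o(n)}$ of the average one. They do not say how large this factor really is. The sharp results on extremes over submatrices that we know of concern other quantities, such as eigenvalues of small principal submatrices \cite{CJL}, or the worst conditioned square submatrix \cite{Shm,Hag}. To our knowledge the order of magnitude of $M_{2n,n}$ had not been determined, even for Gaussian entries.

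We find the exact asymptotics of $M_{m,n}$, and show that it does not depend on the law of the entries. For instance, for a $2n\times n$ matrix of random signs,
\begin{equation}\label{example}
\max_{|S|=n}|\det G_S|=\sqrt{n!}\;\exp\Big((1+o(1))\sqrt{(\log 2)\,n\log n}\Big)
\end{equation}
with probability tending to one.

For Gaussian entries the upper bound is routine. The difficulty is the lower bound. When $m=O(n)$, two typical submatrices share a positive fraction of their rows, and a direct second moment computation loses a factor of the form $\exp(cn/\log n)$. We proceed instead as follows. A squared determinant is the product of the squared distances from each row to the span of the preceding ones. We reserve $o(n)$ rows, and consider all the ways of choosing the first $n-o(n)$ rows among the others. This gives $e^{H-o(H)}$ subspaces. The reserved rows are then revealed one by one, and each time we keep only the subspaces from which the new row is unusually far. The procedure can be iterated because \emph{every} exponentially large subfamily has nearly orthogonal normal spaces, however it was selected.

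Two ideas are borrowed. In each step, a weak second moment bound is upgraded by a concentration inequality, a device due to Frieze \cite{Fri}. The allocation of an equal share of the deviation to each logarithmic scale is familiar from the extremes of log-correlated fields, see for example \cite{ABB}.

Section \ref{not} describes the models and lists the known results that we use. The theorems are stated in Section \ref{main}. Section \ref{conn} relates them to the random energy model and says what remains open. Sections \ref{pf1}, \ref{pf2} and \ref{pf3} contain the proofs. An estimate on Laplace transforms of quadratic forms is proved in the Appendix.

\section{Notation and known facts}\label{not}

The field $\F$ is $\R$ (then $\beta=1$) or $\mathbb C$ (then $\beta=2$), and $b=\beta/2$. We write $(n)_l=n(n-1)\cdots(n-l+1)$. All projections are orthogonal. Limits are taken as $n\to\infty$ with $m=m(n)$, and ``w.h.p.'' means with probability tending to one. The letters $c$ and $C$ denote positive constants which do not depend on $n$ and may change from line to line.

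\subsection{The models}
Let $\mu$ be a law on $\R$ with mean $0$ and variance $1$. We assume that it has the convex concentration property:
\begin{itemize}
\item[(C)] there is $c_\mu>0$ such that, for every $N$, every convex $1$-Lipschitz function $F$ on $\R^N$ and $x$ with law $\mu^{\otimes N}$,
\[
\PP\big(|F(x)-\Med F(x)|\ge t\big)\le 4e^{-c_\mu t^2}\qquad(t\ge0).
\]
\end{itemize}
This is true for the Gaussian law and, by Talagrand's inequality \cite{Tal}, for every law with bounded support. It implies that $\mu$ is sub-Gaussian.

The entries of $G$ are i.i.d. In the real case their law is $\mu$. In the complex case they are of the form $(x+ix')/\sqrt2$, where $x,x'$ are independent with law $\mu$. The rows of $G$ are regarded as vectors $g_1,\dots,g_m$ of $\F^n$, and $v$ always denotes a vector with the same law. If $\mu=\mathcal N(0,1)$ we speak of the Gaussian ensemble.

A Haar frame is the matrix $U$ made of the first $n$ columns of a Haar distributed orthogonal or unitary $m\times m$ matrix. It has the law of $G(G^*G)^{-1/2}$ with $G$ Gaussian.

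If $m\ge\gamma n$ for a fixed $\gamma>1$, the usual bounds on binomial coefficients give
\begin{equation}\label{Hsize}
c\,n\log\frac{em}n\le n\log\frac mn\le H\le\log\sum_{i\le n}\binom mi\le n\log\frac{em}n .
\end{equation}

\subsection{Decomposition into distances}
Let $A\subset\{1,\dots,m\}$ with $|A|\le n$. Denote by $P_A$ the projection onto the orthogonal complement of $\{g_i:i\in A\}$, and put
\[
X_A=\log\frac{\det\big(\langle g_i,g_{i'}\rangle\big)_{i,i'\in A}}{(n)_{|A|}} .
\]
For $|A|=n$ this agrees with the Introduction. We call $A$ \emph{free} if its rows are linearly independent, that is, if $X_A>-\infty$. If $A$ is free and $|A|=n-j$ with $j\ge1$, then $P_A$ has rank $j$, and for $i\notin A$
\begin{equation}\label{step}
X_{A\cup\{i\}}=X_A+\log\frac{\|P_Ag_i\|^2}{j}.
\end{equation}
We refer to this as a step \emph{of rank $j$}. Once the rows of $S$ are ordered, $X_S=\sum_{j=1}^n\log Y_j$, where $Y_j$ is the ratio produced by the step of rank $j$. The steps are taken in the order $j=n,n-1,\dots,1$.

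In the Gaussian ensemble, $Y_j$ is independent of the preceding rows, and has the Gamma law with shape $bj$ and mean $1$ \cite{Bar,Goo}. Hence, for $s>-bj$,
\begin{equation}\label{mellin}
\lambda_j(s):=\log\E Y_j^s=\log\Gamma(bj+s)-\log\Gamma(bj)-s\log(bj).
\end{equation}
The digamma function $\psi=\Gamma'/\Gamma$ has a decreasing derivative and satisfies
\begin{equation}\label{digamma}
\log x-\frac1x\le\psi(x)\le\log x,\qquad 0<\psi'(x)\le\frac1x+\frac1{x^2}\qquad(x>0).
\end{equation}

\subsection{Two inequalities}
We use the Hanson--Wright inequality \cite{RV} in the following form. If $Q$ is Hermitian and $0\le Q\le\Id$, then
\begin{equation}\label{HW}
\PP\big(|\langle v,Qv\rangle-\tr Q|\ge\tfrac12\tr Q\big)\le2e^{-c\tr Q},\qquad \operatorname{Var}\langle v,Qv\rangle\le C\tr Q .
\end{equation}
We also use the Maurey--Pisier inequality \cite{Pis}. If $z$ is a standard Gaussian vector and $F$ is a smooth function with $F(z)$ integrable, then
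\begin{equation}\label{MP}
\E\,e^{F(z)-\E F(z)}\le\E\exp\Big(\frac{\pi^2}8\|\nabla F(z)\|^2\Big).
\end{equation}

\section{Main results}\label{main}

\subsection{Independent entries}\label{iid}
Put
\[
L=\log\frac{n^2}H,\qquad x_*=\sqrt{\frac{HL}b},\qquad \mathcal N(s)=\#\{S:\ |S|=n,\ X_S\ge s\,x_*\}.
\]
If $\log m=o(n)$, then $L\to\infty$ by \eqref{Hsize}.

\begin{theorem}\label{T1}
Assume {\rm(C)}. Let $m\ge\gamma n$ for a fixed $\gamma>1$, and let $\log m=o(n)$.
\begin{enumerate}
\item We have $M_{m,n}/x_*\to1$ in probability.
\item For every $s\in(0,1)$ we have $H^{-1}\log\mathcal N(s)\to1-s^2$ in probability.
\end{enumerate}
\end{theorem}

For $m=2n$ we have $H\sim2n\log2$ and $L\sim\log n$, which gives \eqref{example}.

\begin{remark}
The variance in the central limit theorem for $X_S$ is $b^{-1}\log n$. The maximum of $e^H$ independent Gaussian variables with this variance is about $\sqrt{2b^{-1}H\log n}$, which is too large by a factor $\sqrt2$ when $m$ is polynomial in $n$. The reason is that only the steps of rank larger than $n^{1/2+o(1)}$ contribute to the maximum, and they carry half of the variance.
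\end{remark}

\subsection{Gaussian ensemble}\label{gauss}
For $\theta>0$ let
\begin{align*}
\varphi(\theta)&=\int_0^\theta\log\Big(1+\frac1t\Big)dt=(1+\theta)\log(1+\theta)-\theta\log\theta,\\
\iota(\theta)&=\int_0^\theta t\log\Big(1+\frac1t\Big)dt=\frac12\Big(\theta^2\log\Big(1+\frac1\theta\Big)+\theta-\log(1+\theta)\Big).
\end{align*}
This pair parametrizes the rate function for the upper tail of a single Gaussian determinant, found by Rouault \cite[Section 6.3]{Rou}. Both functions are increasing bijections of $(0,\infty)$, and $\iota$ is convex. Put $\Phi=\varphi\circ\iota^{-1}$. Since $\Phi'(\iota(\theta))=1/\theta$, the function $\Phi$ is concave. Moreover
\begin{equation}\label{Phi}
\Phi(h)\sim\sqrt{h\log(1/h)}\quad(h\to0),\qquad \Phi(h)\sim\log h\quad(h\to\infty).
\end{equation}

\begin{theorem}\label{T2}
In the Gaussian ensemble, for every sequence $m\ge\gamma n$ with $\gamma>1$ fixed,
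\[
\frac{M_{m,n}}{n\,\Phi\big(H/(bn^2)\big)}\to1\quad\text{in probability}.
\]
\end{theorem}

\begin{remark}
Some bound on $m$ is necessary for universality. For random signs, Hadamard's inequality gives $M_{m,n}\le\log(n^n/n!)\le n$, whereas $\Phi$ is unbounded.
\end{remark}

\subsection{Haar frames and unit vectors}\label{haar}
By the Cauchy--Binet formula, the squared maximal minors of a matrix with orthonormal columns have average $\binom mn^{-1}$.

\begin{theorem}\label{T3}
\begin{enumerate}
\item Let $U$ be an $m\times n$ Haar frame, and assume only that $k=\min(n,m-n)\to\infty$. Then, in probability,
\[
\log\Big[\binom mn\max_{|S|=n}|\det U_S|^2\Big]=(1+o(1))\,k\,\Phi\Big(\frac H{bk^2}\Big).
\]
\item Let the $m$ rows of $B$ be independent and uniform on the unit sphere of $\F^n$, with $m$ as in Theorem \ref{T1}. Then, in probability,
\[
\log\Big[\frac{n^n}{n!}\max_{|S|=n}|\det B_S|^2\Big]=(1+o(1))\,x_* .
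\]
\end{enumerate}
\end{theorem}

\section{Connections with the random energy model}\label{conn}

\subsection{Free energy}
The entropy $1-s^2$ in Theorem \ref{T1} is that of $e^H$ independent Gaussian energies, that is, of Derrida's model \cite{Der}. The partition function
\[
Z(p)=\sum_{|S|=n}\Big(\frac{|\det G_S|^2}{n!}\Big)^p
\]
has the corresponding freezing transition. It occurs at the diverging inverse temperature $p_c=2H/x_*=\sqrt{4bH/L}$.

\begin{prop}\label{free}
Under the assumptions of Theorem \ref{T1}, for every $\sigma>0$, in probability,
\[
\frac1H\log Z(\sigma p_c)\to
\begin{cases}1+\sigma^2&\text{if }\sigma\le1,\\ 2\sigma&\text{if }\sigma\ge1.\end{cases}
\]
\end{prop}

\subsection{What remains open}
For $m\sim\gamma n$, Theorem \ref{T3} shows that in a Haar frame the largest squared minor exceeds the Cauchy--Binet average by the factor $\exp((1+o(1))\sqrt{b^{-1}H\log n})$. This identifies exactly what typical frames achieve in the minimax problem of \cite{PS,Zha}. We do not prove that they are extremal among all frames at this precision. Nor do we obtain the fluctuations of $M_{m,n}$, or its behavior for non-Gaussian entries when $m$ is exponential in $n$. Our selection procedure handles exponentially many sets, so it gives no efficient algorithm.

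\section{Proof of the theorem of Section \ref{iid}}\label{pf1}

For $\rho>0$, a projection $P$ of rank $j$ is called \emph{$\rho$-flat} if $\sum_iP_{ii}^2\le2\rho j$. We first analyze one step for a family of flat and nearly orthogonal projections. We then show that the projections $P_A$ have these two properties, and finally we iterate.

\subsection{One selection step}
Lemma \ref{laplace} in the Appendix provides constants $\tau_0\in(0,1/4]$ and $C_0$, depending only on $\mu$, with the following property. For Hermitian $0\le Q\le2\,\Id$ and $0\le\tau\le\tau_0$,
\begin{equation}\label{lap}
\frac{b\tau^2}2\tr Q^2-\mathcal E\le\log\E\,e^{b\tau(\langle v,Qv\rangle-\tr Q)}\le\frac{b\tau^2}{2(1-2\tau)}\tr Q^2+\mathcal E,
\end{equation}
where $\mathcal E=C_0\tau^2(1+\sum_iQ_{ii}^2)$.

Given $j$ and $\alpha>0$, put
\[
\tau=\frac\alpha{bj},\qquad I=\frac{bj\tau^2}2=\frac{\alpha\tau}2 .
\]
Let $P,P'$ be $\rho$-flat projections of rank $j$, and let $Y=\|Pv\|^2/j$, $Y'=\|P'v\|^2/j$. Suppose that $\tau\le\rho\le\tau_0/2$ and $j\ge1/\rho$. Applying \eqref{lap} to $Q=P$ and to $Q=P+P'$, we get
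\begin{align}
\big|\log\E\,e^{a\alpha(Y-1)}-a^2I\big|&\le C_1\rho I\qquad(0\le a\le2),\label{one}\\
\log\E\,e^{\alpha(Y+Y'-2)}&\le\Big(2+\frac{2\tr PP'}j+C_1\rho\Big)I.\label{two}
\end{align}
The constants $C_1,C_2,C_3$ depend only on $\mu$.

\begin{lem}\label{select}
For every $\eta\in(0,1/4)$ there are $\rho,c,I_0>0$, with $\rho\le\tau_0/2$ and $C_1\rho\le\eta$, such that the following holds whenever $\tau\le\rho$ and $I\ge I_0$. Let $(\Pi_T)_{T\in\mathcal A}$ be a finite family of $\rho$-flat projections of rank $j$. Assume that the proportion of pairs $(T,T')\in\mathcal A^2$ with $\tr\Pi_T\Pi_{T'}>\rho j$ is at most $e^{-2I}$. Then, with probability at least $1-e^{-cI}$,
\[
\#\Big\{T\in\mathcal A:\ \log\frac{\|\Pi_Tv\|^2}j\ge(1-2\eta)\tau\Big\}\ge e^{-(1+3\eta)I}\,|\mathcal A| .
\]
\end{lem}

\begin{proof}
We take $\rho\le\min(\eta,\tau_0/2)$ small, and then $I_0\ge1/\rho$ large. Since $j\ge I$, the estimates \eqref{one} and \eqref{two} apply. Put
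\[
Y_T=\frac{\|\Pi_Tv\|^2}j,\qquad y_T=2\big(\sqrt{Y_T}-1\big),\qquad W=\frac1{|\mathcal A|}\sum_{T\in\mathcal A}e^{\alpha y_T}.
\]
From $Y_T-1-y_T=(\sqrt{Y_T}-1)^2$ we get
\begin{equation}\label{yY}
Y_T-1-(Y_T-1)^2\le y_T\le Y_T-1 .
\end{equation}

\emph{First step: two moments of $W$.} By \eqref{one}, $\E e^{\alpha(Y_T-1)}\ge e^{(1-C_1\rho)I}$. The event $\{Y_T<1\}$ contributes at most $1$ to this expectation. The event $\{Y_T>1+2\tau\}$ contributes at most
\[
e^{-2\alpha\tau}\,\E e^{2\alpha(Y_T-1)}\le e^{C_1\rho I}.
\]
Outside these events, \eqref{yY} gives $\alpha y_T\ge\alpha(Y_T-1)-8\tau I$. Therefore $\E W\ge e^{(1-C_2\rho)I}$. By \eqref{yY}, \eqref{two} and the assumption on pairs,
\[
\E W^2\le e^{(2+2\rho+C_1\rho)I}+e^{-2I}e^{(4+C_1\rho)I}\le e^{(2+C_2\rho)I}.
\]
The Paley--Zygmund inequality now gives
\begin{equation}\label{PZ}
\PP\big(\log W\ge(1-C_2\rho)I-\log2\big)\ge\tfrac14e^{-3C_2\rho I}.
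\end{equation}

\emph{Second step: concentration.} The real coordinates of $\sqrt\beta\,v$ are i.i.d.\ with law $\mu$. As a function of them, $\log W$ is convex and has Lipschitz constant at most $2\alpha/\sqrt{\beta j}=2\sqrt I$. By (C),
\[
\PP\big(|\log W-\Med\log W|\ge t\big)\le4e^{-c_\mu t^2/(4I)} .
\]
Comparison with \eqref{PZ} shows that $\Med\log W\ge(1-C_3\sqrt\rho)I$. Choose $\rho$ so that $C_3\sqrt\rho$ and $C_1\rho$ are at most $\eta^2/8$. Then
\begin{equation}\label{Wlow}
\PP\big(W<e^{(1-\eta^2/4)I}\big)\le4e^{-c_\mu\eta^4I/256}.
\end{equation}

\emph{Third step: localization.} Let $W'$ be the part of $W$ coming from the $T$ with $|y_T-\tau|>\eta\tau$. For such $T$,
\[
e^{\alpha y_T}\le e^{(1-\eta)\alpha y_T+2\eta(1-\eta)I}+e^{(1+\eta)\alpha y_T-2\eta(1+\eta)I}.
\]
By \eqref{yY} and \eqref{one}, $\E W'\le2e^{(1-\eta^2+C_1\rho)I}$. Hence $W'\le e^{(1-\eta^2/2)I}$ outside an event of probability $2e^{-3\eta^2I/8}$. Together with \eqref{Wlow}, this gives $W-W'\ge\frac12e^{(1-\eta^2/4)I}$ with probability at least $1-e^{-cI}$.

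If $|y_T-\tau|\le\eta\tau$, then $e^{\alpha y_T}\le e^{2(1+\eta)I}$. So the proportion of such $T$ is at least
\[
\tfrac12e^{-(1+2\eta+\eta^2/4)I}\ge e^{-(1+3\eta)I}.
\]
Each of them satisfies $\log Y_T=2\log(1+y_T/2)\ge(1-\eta)\tau-\tau^2/4\ge(1-2\eta)\tau$.
\end{proof}

\subsection{Normal spaces are nearly orthogonal}
The failure probability in the next lemma is small enough for a union bound over all sets of rows.

\begin{lem}\label{forget}
For every $\rho\in(0,1)$ there are $c,K>0$ with the following property. Let $j\ge K$ and $r\ge Kj$. Let $E\subset\F^n$ be a subspace of dimension $j+r$, and let $\Pi$ be a projection of rank at most $j/\rho$. Let $w_1,\dots,w_r$ be independent copies of $v$, and let $P$ be the projection onto $E\cap\{w_1,\dots,w_r\}^\perp$. Then
\[
\PP\big(\rank P=j,\ \tr\Pi P>\rho j\big)\le e^{-cjr}.
\]
\end{lem}

\begin{proof}
Let $P_i$ be the projection onto $E\cap\{w_1,\dots,w_i\}^\perp$. Put $t_i=\tr\Pi P_i$ and $D_i=j+r-i+1$. The sequence $t_i$ is nonincreasing, and $t_0\le j/\rho$. If $P_{i-1}w_i\ne0$, then
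\[
t_i=t_{i-1}-\frac{\|\Pi P_{i-1}w_i\|^2}{\|P_{i-1}w_i\|^2}.
\]
Call $i$ \emph{bad} if $\rank P_{i-1}=D_i$, $t_{i-1}>\rho j$, and at least one of the inequalities
\[
\|\Pi P_{i-1}w_i\|^2<t_{i-1}/2,\qquad \|P_{i-1}w_i\|^2>2D_i
\]
holds. Apply \eqref{HW} to $P_{i-1}\Pi P_{i-1}$ and to $P_{i-1}$. It shows that, given $w_1,\dots,w_{i-1}$, the index $i$ is bad with probability at most $4e^{-c\rho j}$.

On the event in the statement, every index which is not bad satisfies $t_i\le t_{i-1}e^{-1/(4D_i)}$. If there are $N$ bad indices, it follows that
\[
\rho^2\le\frac{t_r}{t_0}\le\exp\Big(-\frac14\sum_{D=j+N+1}^{j+r}\frac1D\Big)\le\Big(\frac{j+N+1}{j+r+1}\Big)^{1/4}.
\]
For $K\ge4\rho^{-8}$ this forces $N\ge\rho^8r/2$. For $K$ large, the probability of having so many bad indices is at most $2^r(4e^{-c\rho j})^{\rho^8r/2}\le e^{-c'jr}$.
\end{proof}

\subsection{Choice of the scales}
From now on $u>0$ and $\eta\in(0,1/4)$ are fixed, and $\rho$ is given by Lemma \ref{select}. Define
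\[
\alpha=\sqrt{\frac{4buH}L},\quad R=\frac n\alpha,\quad j_0=\lceil\alpha R^\eta\rceil,\quad J=\lfloor nR^{-\eta}\rfloor,\quad d=\lceil nR^{-\eta/2}\rceil,
\]
and put $\tau_j=\alpha/(bj)$, $I_j=\alpha^2/(2bj)$. Since $H\ge cn$ and $L\to\infty$, we have
\[
\log R\sim L/2,\qquad R=O\big(\sqrt{n\log n}\big),\qquad\alpha^2=o(H),\qquad J\le d=o(n).
\]
As $J/j_0\sim R^{1-2\eta}$, we obtain
\begin{equation}\label{sums}
\sum_{j=j_0}^J\tau_j=(1-2\eta+o(1))\sqrt u\,x_*,\qquad\sum_{j=j_0}^JI_j=(1-2\eta+o(1))\,uH .
\end{equation}
Moreover, uniformly in $j_0\le j\le J$,
\begin{equation}\label{scales}
\tau_j\to0,\qquad n^{\eta/3}\le I_j=o(H),\qquad\frac dj\to\infty,\qquad\frac{jd}H\to\infty .
\end{equation}
The lower bound on $I_j$ follows from $I_j\ge nR^{\eta-2}/(2b)$. The last limit follows from $jd\ge\alpha^2R^{1+\eta/2}$ and $H=O(\alpha^2\log R)$.

\begin{lem}\label{Omega}
W.h.p.\ the following holds for all $j\in[j_0,J]$ and all free sets $A,A'$ of size $n-j$:
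\begin{enumerate}
\item[(a)] $P_A$ is $\rho$-flat;
\item[(b)] if $|A\setminus A'|\ge d$, then $\tr P_AP_{A'}\le\rho j$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $A$ is free and $P_A$ is not $\rho$-flat. The set of coordinates $i$ with $(P_A)_{ii}>\rho$ has at most $j/\rho$ elements, and the projection $\Pi$ onto these coordinates satisfies $\tr\Pi P_A>\rho j$. Apply Lemma \ref{forget} with $E=\F^n$ and $r=n-j\ge d$, and sum over the sets of coordinates. Thus (a) fails for a given $A$ with probability at most $2^ne^{-cjd}$.

For (b), condition on the rows of $A'$, assumed free. Apply Lemma \ref{forget} with $\Pi=P_{A'}$, with $E$ the range of $P_{A\cap A'}$, and with the rows of $A\setminus A'$ as the vectors $w_i$. Thus (b) fails for a given pair with probability at most $e^{-cjd}$.

By \eqref{Hsize} there are at most $e^{CH}$ pairs of sets, and $2^n\le e^{CH}$. We conclude by the last limit in \eqref{scales}.
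\end{proof}

Let $\Omega$ denote the event of Lemma \ref{Omega}.

\subsection{The upper bound}
Let $P$ be a projection of rank $j$ and $Y=\|Pv\|^2/j$. We bound $\log\E Y^\alpha$ in three ways.

(i) If $j_0\le j\le J$ and $P$ is $\rho$-flat, then $Y\le e^{Y-1}$ and \eqref{one} give the bound $(1+\eta)I_j$.

(ii) If $j\ge j_1:=\alpha/(b\tau_0)$, then $\tau_j\le\tau_0$. Since $\sum_iP_{ii}^2\le j$, estimate \eqref{lap} gives the bound $C\alpha^2/j$.

(iii) If $j<j_1$, use $Y^\alpha\le a^\alpha e^{(\alpha/a)(Y-1)}$, which is valid for $a\ge1$. With $a=j_1/j$, estimate \eqref{lap} gives the bound $\alpha\log(j_1/j)+Cj$.

The bounds (iii) add up to $O(\alpha^2)=o(H)$. The bounds (ii), summed over $j_1\le j<j_0$ and $J<j\le n$, add up to at most
\[
C\alpha^2\big(2\eta\log R+O(1)\big)\le(C'\eta+o(1))\,uH ,
\]
where $C'$ does not depend on $\eta$.

Now fix $S$ and order its rows. Let $\mathcal D_S$ be the event that $S$ is free and that the projections used in its steps of rank $j\in[j_0,J]$ are $\rho$-flat. Each projection is determined by the preceding rows. Successive conditioning and \eqref{sums} therefore give
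\[
\E\big[e^{\alpha X_S};\mathcal D_S\big]\le\exp\big((1+C'\eta+o(1))\,uH\big).
\]
On $\Omega$, the event $\mathcal D_S$ holds for every free $S$. Since $\alpha\sqrt u\,x_*=2uH$, Markov's inequality yields
\[
\E\big[\mathcal N(\sqrt u);\Omega\big]\le\exp\big((1-u+C'\eta u+o(1))H\big).
\]
Here $\eta$ can be taken arbitrarily small. Hence, for all $s,\varepsilon>0$,
\begin{equation}\label{upper}
\mathcal N(s)\le e^{(1-s^2+\varepsilon)H}\quad\text{w.h.p.}
\end{equation}
In particular $\mathcal N(s)=0$ w.h.p.\ when $s>1$.

\subsection{The lower bound}
Assume now that $(1+\eta)u<1$, and put $q=\lceil\log^2n\rceil$. We reserve one row index $i_j$ for each rank $q<j\le J$, and a block of $q$ row indices for each rank $j\le q$. This uses $J'=J-q+q^2\le2J$ rows. Let $\mathcal P$ be the family of all sets of $n-J$ unreserved rows. For $T\in\mathcal P$ and $q\le j\le J$ put
\[
T(j)=T\cup\{i_J,i_{J-1},\dots,i_{j+1}\},
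\]
a set of size $n-j$.

\emph{Two counting estimates.} We have $\binom mn\le2^{J'}\max_{0\le i\le J'}\binom{m-J'}{n-i}$. In this range the logarithms of consecutive binomial coefficients differ by at most $C\log(em/n)$, which is $O(H/n)$ by \eqref{Hsize}. Since $J\le J'=o(n)$,
\begin{equation}\label{pop}
|\mathcal P|\ge e^{H-o(H)}.
\end{equation}
Next, since $d=o(n)$, for every $T\in\mathcal P$ we have
\begin{equation}\label{near}
\#\{T'\in\mathcal P:|T\setminus T'|<d\}\le\Big(\frac{en}d\Big)^d\Big(\frac{em}d\Big)^d=e^{o(H)} .
\end{equation}

\emph{Steps without selection.} Condition on the rows of a free set, and append independent rows in steps whose ranks are all larger than $q$. By \eqref{HW}, as long as the earlier ratios are at least $1/2$, the next ratio satisfies $\PP(Y_j<1/2)\le2e^{-cj}$ and $\E|Y_j-1|\le C/\sqrt j$, conditionally on the past. Also $\log Y\ge-2|Y-1|$ for $Y\ge1/2$. With $\zeta=\sqrt n\,L^{1/4}$ it follows that
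\begin{equation}\label{typ}
\PP\Big(\sum_j\log Y_j<-\zeta\Big)\le2ne^{-cq}+\frac{C\sqrt n}\zeta=o(1).
\end{equation}
Note that $\zeta=o(x_*)$, because $x_*\ge c\sqrt{nL}$.

\emph{Ranks $j>J$.} Let $\mathcal A_J=\{T\in\mathcal P:X_T\ge-\zeta\}$. By \eqref{typ} the expected proportion of sets outside $\mathcal A_J$ tends to zero. So $|\mathcal A_J|\ge|\mathcal P|/2$ w.h.p.

\emph{Ranks $j_0\le j\le J$.} For $j=J,J-1,\dots,j_0$ define
\[
\mathcal A_{j-1}=\Big\{T\in\mathcal A_j:\ \log\frac{\|P_{T(j)}\,g_{i_j}\|^2}j\ge(1-2\eta)\tau_j\Big\}.
\]
By \eqref{step}, $T(j)$ is free for every $T\in\mathcal A_j$. For $j_0-1\le j\le J$ put
\[
N_j=\frac{|\mathcal P|}2\exp\Big(-(1+3\eta)\sum_{l=j+1}^JI_l\Big).
\]
By \eqref{sums}, \eqref{pop} and $(1+3\eta)(1-2\eta)\le1+\eta$, we have, uniformly in $j$,
\begin{equation}\label{Nj}
N_j\ge\exp\big((1-(1+\eta)u-o(1))H\big).
\end{equation}

Let $\mathcal F_j$ be the $\sigma$-field generated by the unreserved rows and by $g_{i_J},\dots,g_{i_{j+1}}$. Let $\Omega_j$ be the event that (a) and (b) of Lemma \ref{Omega} hold for the free sets of the form $T(j)$, $T\in\mathcal P$. Then $\Omega\subset\Omega_j$. Both $\Omega_j$ and $\mathcal A_j$ are $\mathcal F_j$-measurable, and $g_{i_j}$ is independent of $\mathcal F_j$.

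Consider the event $\Omega_j\cap\{|\mathcal A_j|\ge N_j\}$. On it, by \eqref{near}, the proportion of pairs in $\mathcal A_j^2$ with $\tr P_{T(j)}P_{T'(j)}>\rho j$ is at most $e^{o(H)}/N_j$. This is less than $e^{-2I_j}$ by \eqref{Nj} and \eqref{scales}. So Lemma \ref{select} applies conditionally on $\mathcal F_j$, and
\[
\PP\big(\Omega_j,\ |\mathcal A_j|\ge N_j,\ |\mathcal A_{j-1}|<N_{j-1}\big)\le e^{-cI_j}\le e^{-cn^{\eta/3}}.
\]
Summing over $j$, we find that $|\mathcal A_{j_0-1}|\ge N_{j_0-1}$ w.h.p.

\emph{Ranks $j<j_0$.} Condition on $\mathcal F_{j_0-1}$ and fix $T\in\mathcal A_{j_0-1}$. By \eqref{typ}, with probability $1-o(1)$ the steps of rank $q<j<j_0$ contribute at least $-\zeta$. In each step of rank $j\le q$, choose in the corresponding block the first row whose ratio is at least $1/2$. A given row qualifies with conditional probability at least $c$, by the Paley--Zygmund inequality and the variance bound in \eqref{HW}. So all $q$ choices are possible with probability at least $1-q(1-c)^q=1-o(1)$.

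These estimates are uniform in $T$. Hence w.h.p.\ at least half of the sets $T\in\mathcal A_{j_0-1}$ are completed to a set $S$ of size $n$ with
\[
X_S\ge(1-2\eta)\sum_{j=j_0}^J\tau_j-2\zeta-q\log2=\big((1-2\eta)^2\sqrt u-o(1)\big)x_* .
\]
Different sets $T$ give different sets $S$, and by \eqref{Nj} their number is at least $\exp((1-(1+\eta)u-o(1))H)$.

Given $s\in(0,1)$ and $\varepsilon>0$, take $u$ slightly larger than $s^2$, and then $\eta$ small. We obtain
\[
\mathcal N(s)\ge e^{(1-s^2-\varepsilon)H}\quad\text{w.h.p.}
\]
With \eqref{upper} this proves part (2) of Theorem \ref{T1}. It also shows that w.h.p.\ $\mathcal N(s)>0$ for $s<1$ and $\mathcal N(s)=0$ for $s>1$, which is part (1). \qed

\section{Proofs of the theorems of Sections \ref{gauss} and \ref{haar}}\label{pf2}

\subsection{Proof of Theorem \ref{T2}}
Put $h=H/(bn^2)$. By passing to subsequences we may assume that either $h\to0$ or $h\ge c>0$. In the first case $\log m=o(n)$ by \eqref{Hsize}, and $n\Phi(h)\sim x_*$ by \eqref{Phi}, so Theorem \ref{T1} applies. We treat the second case, in which $\log m\ge H/n\ge cn$.

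Let $\Lambda=\sum_{j\le n}\lambda_j$, with $\lambda_j$ as in \eqref{mellin}. Uniformly in $s\ge0$,
\begin{equation}\label{Lprime}
n\varphi\Big(\frac s{bn}\Big)-C\log n\le\Lambda'(s)\le n\varphi\Big(\frac s{bn}\Big).
\end{equation}
Indeed, by \eqref{digamma}, $\Lambda'(s)$ lies between $\Sigma-C\log n$ and $\Sigma$, where $\Sigma=\sum_{j\le n}\log(1+s/(bj))$. The sum $\Sigma$ is at most $\int_0^n\log(1+s/(bt))\,dt=n\varphi(s/(bn))$. It is at least this integral minus $1+\log n$, because $\sum_j\log(bj+s)\ge\int_0^n\log(bt+s)\,dt$ and $\log n!\le n\log n-n+1+\log n$.

For $u>0$ define $\theta$ by $\iota(\theta)=uh$, and put $\alpha=bn\theta$. Note that $\theta\varphi(\theta)-\int_0^\theta\varphi=\iota(\theta)$.

\emph{Upper bound.} By \eqref{Lprime} and Markov's inequality,
\[
\PP\big(X_S\ge n\varphi(\theta)\big)\le e^{\Lambda(\alpha)-\alpha n\varphi(\theta)}\le e^{-bn^2\iota(\theta)}=e^{-uH}.
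\]
For $u>1$, a union bound and the concavity of $\Phi$ give $M_{m,n}\le n\Phi(uh)\le u\,n\Phi(h)$ w.h.p.

\emph{Lower bound.} Let $u,\varepsilon>0$ with $u+2\varepsilon<1$ and $\varepsilon<u$. Since $\theta\ge c$ and $\iota(\theta)/\theta$ is increasing,
\begin{equation}\label{Halpha}
cn\le\frac H\alpha=\frac{n\,\iota(\theta)}{u\theta}\le\frac{n\varphi(\theta)}u .
\end{equation}
The numbers $r_j=\alpha\lambda_j'(\alpha)-\lambda_j(\alpha)=\int_0^\alpha s\,\psi'(bj+s)\,ds$ decrease with $j$. By \eqref{Lprime} and \eqref{Halpha} their sum is at most $uH+C\alpha\log n\le(u+\varepsilon)H$. Therefore
\begin{equation}\label{rj}
\sum_{j=n-l+1}^nr_j\le(u+\varepsilon)\frac{lH}n\qquad(1\le l\le n).
\end{equation}

Put $a_l=\sum_{j=n-l+1}^n\lambda_j'(\alpha)$ and $\delta=\varepsilon H/(n\alpha)$. Call $S$ \emph{good} if $|X_A-a_{|A|}|\le\delta|A|$ for every nonempty $A\subset S$. Let
\[
w_S=e^{\alpha X_S-\Lambda(\alpha)}\,\mathbf 1_{\{S\text{ good}\}},\qquad \mathcal W=\binom mn^{-1}\sum_{|S|=n}w_S .
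\]

We first show that $\E\mathcal W\to1$. Let $\PP_\alpha$ be the probability with density $e^{\alpha X_S-\Lambda(\alpha)}$, and let $A\subset S$ with $|A|=l$. Order the rows of $S$ so that $A$ comes first. The ratios $Y_j$ remain independent under $\PP_\alpha$, and $\log\E_\alpha Y_j^s=\lambda_j(\alpha+s)-\lambda_j(\alpha)$. So for $|s|\le\alpha/2$,
\[
\log\E_\alpha e^{s(X_A-a_l)}\le\frac{s^2}2\sum_{j=n-l+1}^n\psi'\Big(bj+\frac\alpha2\Big)\le\frac{s^2l}{2n}\sum_{j=1}^n\psi'\Big(bj+\frac\alpha2\Big).
\]
By \eqref{digamma} the last sum is at most $\frac2b\log(1+2/\theta)\le\frac4b\log(1+1/\theta)$. This is at most $8H/\alpha^2$, because $\iota(\theta)\ge\frac12\theta^2\log(1+1/\theta)$. Taking $s=\pm\varepsilon\alpha/8$ gives
\[
\PP_\alpha\big(|X_A-a_l|>\delta l\big)\le2e^{-\varepsilon^2lH/(16n)} .
\]
There are at most $n^l$ such sets $A$, and $H/n\ge cn$. Hence $\E\mathcal W=\PP_\alpha(S\text{ good})\to1$.

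We turn to the second moment. If $S$ and $S'$ are disjoint, then $\E w_Sw_{S'}\le1$. Otherwise let $A=S\cap S'$ and $l=|A|$. Given the rows of $A$, the variables $X_S-X_A$ and $X_{S'}-X_A$ are independent, and each has the law of $\sum_{j\le n-l}\log Y_j$. With $\Lambda_l=\sum_{j=n-l+1}^n\lambda_j(\alpha)$ we get
\[
\E w_Sw_{S'}\le\E\big[e^{2\alpha X_A-2\Lambda_l};X_A\le a_l+\delta l\big]\le e^{\alpha a_l-\Lambda_l+\alpha\delta l}\le m^{(u+2\varepsilon)l}.
\]
The last inequality uses \eqref{rj} and $H\le n\log m$. The proportion of pairs with $|S\cap S'|=l$ is at most $(n^2/m)^l$. Therefore
\[
\E\mathcal W^2\le1+\sum_{l\ge1}\big(n^2m^{u+2\varepsilon-1}\big)^l=1+o(1).
\]

It follows that a good set $S$ exists w.h.p. By \eqref{Lprime}, \eqref{Halpha} and the concavity of $\Phi$, it satisfies
\[
X_S\ge\Lambda'(\alpha)-\frac{\varepsilon H}\alpha\ge\Big(1-\frac\varepsilon u\Big)n\Phi(uh)-C\log n\ge(u-\varepsilon-o(1))\,n\Phi(h).
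\]
Let $\varepsilon\to0$ and then $u\to1$. \qed

\subsection{Proof of Theorem \ref{T3}}
(1) Complementary minors of a unitary matrix have the same modulus, and the last $m-n$ columns of a Haar matrix form a Haar frame. So we may assume that $k=n\le m/2$. Write $U=G(G^*G)^{-1/2}$ with $G$ Gaussian. Then
\[
\log\Big[\binom mn|\det U_S|^2\Big]=X_S-\log\frac{\det G^*G}{(m)_n}.
\]
The last logarithm does not depend on $S$. By the decomposition into distances, applied to the columns of $G$, it has the law of $\sum_{j=m-n+1}^m\log Y_j$. Since $j>m/2$ in this sum, its mean and variance are bounded, by \eqref{mellin} and \eqref{digamma}. The claim follows from Theorem \ref{T2}.

(2) Obtain $B$ by normalizing the rows of a Gaussian matrix $G$. Then
\[
\log\Big[\frac{n^n}{n!}|\det B_S|^2\Big]=X_S-V_S,\qquad V_S=\sum_{i\in S}\log\frac{\|g_i\|^2}n .
\]
For $|s|\le bn/2$ we have $\log\E e^{sV_S}=n\lambda_n(s)\le C(|s|+s^2)$ by \eqref{digamma}. Take $s=\pm\sqrt H$, which is $o(n)$. This gives $\PP(|V_S|\ge K\sqrt H)\le2e^{(C-K)H}$ for every $K>0$. A union bound shows that $\max_S|V_S|=O(\sqrt H)=o(x_*)$ w.h.p., and Theorem \ref{T1} finishes the proof. \qed

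\section{Proof of the proposition of Section \ref{conn}}\label{pf3}

A set with $X_S=sx_*$ contributes $e^{2\sigma sH}$ to $Z(\sigma p_c)$. By Theorem \ref{T1}(2), for every $s\in(0,1)$ and $\varepsilon>0$, w.h.p.
\[
H^{-1}\log Z(\sigma p_c)\ge1-s^2+2\sigma s-\varepsilon .
\]
For the converse, fix an integer $K\ge1$. W.h.p.\ no $X_S$ exceeds $(1+1/K)x_*$, and then
\[
Z(\sigma p_c)\le e^{H+2\sigma H/K}+\sum_{i=1}^K\mathcal N(i/K)\,e^{2\sigma(i+1)H/K}.
\]
Apply \eqref{upper} and let $K\to\infty$. The limit of $H^{-1}\log Z(\sigma p_c)$ is therefore $\max_{0\le s\le1}(1-s^2+2\sigma s)$, which is the stated value. \qed

\section{Appendix: Laplace transforms of quadratic forms}

The following lemma compares a quadratic form in $v$ with its Gaussian counterpart. It implies \eqref{lap}, because $\frac{t^2}2\le-\log(1-t)-t\le\frac{t^2}{2(1-t)}$ for $0\le t<1$.

\begin{lem}\label{laplace}
Let $\mu$ be sub-Gaussian with mean $0$ and variance $1$. There are $\tau_0\in(0,1/4]$ and $C_0$, depending only on $\mu$, such that for all Hermitian $0\le Q\le2\,\Id$ and $0\le\tau\le\tau_0$,
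\[
\Big|\log\E\,e^{b\tau\langle v,Qv\rangle}+b\log\det(\Id-\tau Q)\Big|\le C_0\tau^2\Big(1+\sum_iQ_{ii}^2\Big).
\]
\end{lem}

\begin{proof}
Let $\kappa(s)=\log\int e^{sx}\,d\mu(x)$ and $\omega(s)=\kappa(s)-s^2/2$. The function $\kappa$ is smooth and convex, and $0\le\kappa(s)\le Cs^2$. Hence $|\kappa'(s)|\le C|s|$. Since $\omega(0)=\omega'(0)=\omega''(0)=0$, we obtain for all real $s$
\begin{equation}\label{omega}
|\omega'(s)|\le C\min(s^2,|s|),\qquad|\omega(s)+\omega(-s)|\le Cs^4 .
\end{equation}

Identify $\F^n$ with $\R^{\beta n}$. Then $x=\sqrt\beta\,v$ has i.i.d.\ coordinates with law $\mu$. The matrix $Q$ becomes a real symmetric matrix $\widetilde Q$, whose eigenvalues and diagonal entries are those of $Q$, each repeated $\beta$ times. With $N=(\tau\widetilde Q)^{1/2}$ we have $b\tau\langle v,Qv\rangle=\|Nx\|^2/2$.

Let $z$ be a standard Gaussian vector of $\R^{\beta n}$, independent of $x$. Integrating first in $x$ and then changing the covariance of $z$, we find
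\[
\E\,e^{\|Nx\|^2/2}=\E\,e^{\langle Nz,x\rangle}=\E\exp\Big(\frac{\|Nz\|^2}2+\sum_i\omega\big((Nz)_i\big)\Big)=\det(\Id-\tau Q)^{-b}\;\E\,e^{F(z)},
\]
where $F(z)=\sum_i\omega((Dz)_i)$ and $D=N(\Id-N^2)^{-1/2}$. For $\tau\le1/4$ we have $D^2\le2\tau\widetilde Q$. Thus
\[
\|D\|^2\le4\tau,\qquad\Delta:=\sum_i\big((D^2)_{ii}\big)^2\le4\beta\tau^2\sum_iQ_{ii}^2 .
\]
It remains to prove that $|\log\E e^{F(z)}|\le C(\Delta+\tau^2)$.

The variable $(Dz)_i$ is centered Gaussian with variance $(D^2)_{ii}$. By symmetry and \eqref{omega}, $|\E F(z)|\le C\Delta$. Jensen's inequality now gives the lower bound.

For the upper bound put
\[
f(z)=\Big(\sum_i\min\big((Dz)_i^4,(Dz)_i^2\big)\Big)^{1/2}.
\]
By \eqref{omega}, $\|\nabla F\|^2\le C\tau f^2$. The function $s\mapsto\min(s^2,|s|)$ is $2$-Lipschitz, so $f$ is $4\sqrt\tau$-Lipschitz. Also $(\E f)^2\le\E f^2\le3\Delta$. Write $f^2\le2(\E f)^2+2(f-\E f)^2$. By \eqref{MP},
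\[
\E\,e^{F-\E F}\le e^{C\tau\Delta}\,\E\,e^{C\tau(f-\E f)^2}.
\]
By Gaussian concentration, $f-\E f$ is sub-Gaussian with variance proxy $16\tau$. So the last expectation is at most $e^{C\tau^2}$ once $\tau_0$ is small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} L.-P. Arguin, D. Belius and P. Bourgade. Maximum of the characteristic polynomial of random unitary matrices. \emph{Comm. Math. Phys.} 349 (2017), 703--751.

\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou. The logarithmic law of random determinant. \emph{Bernoulli} 21 (2015), 1600--1628.

\bibitem{Bar} M. S. Bartlett. On the theory of statistical regression. \emph{Proc. Roy. Soc. Edinburgh} 53 (1933), 260--283.

\bibitem{CJL} T. T. Cai, T. Jiang and X. Li. Asymptotic analysis for extreme eigenvalues of principal minors of random matrices. \emph{Ann. Appl. Probab.} 31 (2021), 2953--2990.

\bibitem{Der} B. Derrida. Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B} 24 (1981), 2613--2626.

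\bibitem{DR} A. Dvoretzky and C. A. Rogers. Absolute and unconditional convergence in normed linear spaces. \emph{Proc. Nat. Acad. Sci. U.S.A.} 36 (1950), 192--197.

\bibitem{Fri} A. M. Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81 (1990), 171--175.

\bibitem{Goo} N. R. Goodman. The distribution of the determinant of a complex Wishart distributed matrix. \emph{Ann. Math. Statist.} 34 (1963), 178--180.

\bibitem{GTZ} S. A. Goreinov, E. E. Tyrtyshnikov and N. L. Zamarashkin. A theory of pseudoskeleton approximations. \emph{Linear Algebra Appl.} 261 (1997), 1--21.

\bibitem{Hag} C. E. H\"aggblom. Gaussian critical-threshold instability in real phase retrieval. arXiv:2609.28198 (2026).

\bibitem{NV} H. H. Nguyen and V. Vu. Random matrices: law of the determinant. \emph{Ann. Probab.} 42 (2014), 146--167.

\bibitem{Nik} A. Nikolov. Randomized rounding for the largest simplex problem. In \emph{Proc. 47th ACM Symposium on Theory of Computing} (2015), 861--870.

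\bibitem{PS} A. Pe\l czy\'nski and S. J. Szarek. On parallelepipeds of minimal volume containing a convex symmetric body in $\R^n$. \emph{Math. Proc. Cambridge Philos. Soc.} 109 (1991), 125--148.

\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer (1986), 167--241.

\bibitem{Rou} A. Rouault. Asymptotic behavior of random determinants in the Laguerre, Gram and Jacobi ensembles. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 3 (2007), 181--230.

\bibitem{RV} M. Rudelson and R. Vershynin. Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18 (2013), no. 82.

\bibitem{Shm} Y. Shmalo. Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem. arXiv:2607.06249 (2026).

\bibitem{Tal} M. Talagrand. A new look at independence. \emph{Ann. Probab.} 24 (1996), 1--34.

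\bibitem{TV} T. Tao and V. Vu. On random $\pm1$ matrices: singularity and determinant. \emph{Random Structures Algorithms} 28 (2006), 1--23.

\bibitem{Zha} H. Zhang. Sharp minimax Gram-determinant asymptotics for labelled unit decompositions of the identity and recent developments on Makai's conjecture. arXiv:2610.10979 (2026).

\end{thebibliography}

\end{document}
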